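\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\OA}{\mathcal{O}A_{\mathrm{cris}}}
\newcommand{\OB}{\mathcal{O}B_{\mathrm{cris}}}
\newcommand{\OBdR}{\mathcal{O}B_{\mathrm{dR}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spf}{Spf}

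\begin{document}

\title[A direct proof of Fontaine's conjecture]{A direct proof of Fontaine's conjecture for torsion crystalline local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Moon, extending one of Liu, says that a $\Z_p$-local system is crystalline if its reductions modulo all powers of $p$ are torsion crystalline with Hodge--Tate weights in a fixed interval. We prove it from almost purity and the basic properties of the period rings. The proof uses no Kisin modules, no prisms and no purity theorem for crystalline local systems, and it does not assume the case of a point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $p$ be a prime, and let $K$ be a complete discretely valued field of characteristic $0$ whose residue field is perfect of characteristic $p$. To impose the crystalline condition on deformations of Galois representations, one needs to recognize it modulo powers of $p$. Call a finite Galois module \textit{torsion crystalline with Hodge--Tate weights in $[0,r]$} if it is isomorphic to $\Lambda_1/\Lambda_2$, where $\Lambda_2\subset\Lambda_1$ are stable lattices in a crystalline representation with weights in $[0,r]$. The dimension of that representation is not restricted.

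\begin{conj}[Fontaine, {\cite{Fon97}}] \label{conj:Fontaine}
Let $T$ be a finite free $\Z_p$-representation of $\mathrm{Gal}(\overline{K}/K)$. If every $T/p^nT$ is torsion crystalline with Hodge--Tate weights in $[0,r]$, then $T[p^{-1}]$ is crystalline with weights in the same interval.
\end{conj}

Berger proved this for absolutely unramified $K$ using Wach modules (\cite{Ber04}), and Liu proved it in general using torsion Kisin modules (\cite{Liu07}). Now let $\mathfrak{X}$ be a smooth connected $p$-adic formal scheme over $\mathcal{O}_K$, with generic fiber $X$. The definition above applies to the fundamental group $G_X$ of $X$, with crystalline local systems in place of crystalline representations. Our purpose is to give a simpler proof of the following theorem of Moon (\cite[Thm.~1.2]{Moo23}).

\begin{thm}[Thm.~\ref{thm:main}] \label{thm:intro}
Let $r\geq 1$, and let $T$ be a finite free $\Z_p$-representation of $G_X$. If every $T/p^nT$ is torsion crystalline with Hodge--Tate weights in $[0,r]$, then the local system $T[p^{-1}]$ is crystalline with Hodge--Tate weights in $[0,r]$.
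\end{thm}

Moon's proof combines the purity of crystalline local systems (\cite{Moo22}), their prismatic classification (\cite{DLMS24}), and Liu's construction of a limit of torsion Kisin modules. Guo and Yang observed that the theorem also follows at once from Liu's theorem and their pointwise criterion for crystallinity (\cite[\S 1.1]{GY24}). That criterion rests in turn on purity, on the rigidity of de Rham local systems, and on the $p$-adic monodromy theorem for imperfect residue fields. For $K$ finite over $\Q_p$ and $\mathfrak{X}=\Spf\mathcal{O}_K$, Min has recently given another limit argument, using prismatic models (\cite{Min26}).

We use none of these results. Apart from standard facts on Witt vectors and the local description of crystalline local systems, our inputs are Brinon's formalism of crystalline representations (Theorem~\ref{thm:brinon}) and almost purity (Theorem~\ref{thm:almost}). In particular, the argument reproves Conjecture~\ref{conj:Fontaine}. Its main step is the following bound, which does not depend on the rank.

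\begin{thm}[Thm.~\ref{thm:uniform}] \label{thm:uniform-intro}
Suppose that $\mathfrak{X}$ is small affine, and put $D(\Lambda)\coloneqq(\Lambda\otimes_{\Z_p}\OA)^{G_X}$. There is an integer $c$, depending only on $p$, $r$ and the absolute ramification index of $K$, with the following property. For each surjection $\Lambda'\to\Lambda$ of stable lattices in crystalline representations with Hodge--Tate weights in $[-r,0]$, the cokernel of $D(\Lambda')\to D(\Lambda)$ is killed by $p^c$.
\end{thm}

\begin{rem}
The idea of proving the conjecture through constants independent of the rank is Liu's, who obtains them from Kisin modules (\cite{Liu07}, \cite{Liu12}). We take from Kisin (\cite{Kis06}) the use of the Kummer tower and of the Hodge filtration at the zeros of the $\varphi^j(E)$. The traces of Section~\ref{sec:traces} go back to Tate (\cite{Tat67}), and the uses of Frobenius in Proposition~\ref{prop:span} and Lemma~\ref{lem:connection} are forms of Dwork's trick. Lemma~\ref{lem:key} is close in spirit to Colmez's proof of the finite height theorem (\cite{Col99}) and to the boundedness of descent data in \cite{BS23}.
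\end{rem}

\noindent \textbf{Strategy of the proof.} Let $\Lambda$ be as in Theorem~\ref{thm:uniform-intro}, and let $x\in t^r\Lambda$. Write $x=\sum b_i\delta_i$, where $\delta_i\in\Dcris(\Lambda[p^{-1}])$ and the $b_i$ are periods. We want such an expression with bounded denominators. To find one, we apply a projection $\lambda$ to the periods and estimate $\sum\lambda(b_i)\delta_i$, which we think of as a function on the open unit disc. Almost purity bounds its growth near the boundary. The Hodge filtration forces it to have just enough zeros to account for that growth. The maximum principle then gives a uniform bound in the interior. This leads to Theorem~\ref{thm:uniform-intro}, which lets us improve an approximate period of $T$ one step at a time and pass to the limit.\\

\noindent \textbf{Outline.} Section~\ref{sec:periods} collects what we need about period rings, and Section~\ref{sec:traces} constructs the projections. The estimate is proved in Section~\ref{sec:bounds}. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:intro}.\\

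\noindent \textbf{Notation and convention.} Let $k$ be the residue field of $K$, and put $K_0\coloneqq W(k)[p^{-1}]$ and $e\coloneqq[K:K_0]$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E=E(u)\in W(k)[u]$. Representations are continuous, and $\Q_p(1)$ has Hodge--Tate weight $1$. A \textit{constant} is a non-negative integer depending only on $p$, $e$ and $r$. If $M$ is a subset of a module over a ring $C$, then $CM$ denotes its $C$-span.

\section{Period rings} \label{sec:periods}

The conclusion of Theorem~\ref{thm:intro} can be checked on a cover by small affine opens, where it has the meaning recalled below (\cite[Prop.~A.10]{DLMS24}). The hypothesis is preserved by restriction. So we assume from now on that $\mathfrak{X}=\Spf R$ with $R=R_0\otimes_{W(k)}\mathcal{O}_K$, where $R_0$ is a connected $p$-completed \'etale algebra over $W(k)\langle Y_1^{\pm1},\ldots,Y_d^{\pm1}\rangle$. Give $R_0$ the Frobenius lift with $\varphi(Y_i)=Y_i^p$.

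Let $\overline{R}$ be the normalization of $R$ in a universal cover of $R[p^{-1}]$, with Galois group $G$. Let $S$ be the tilt of its $p$-completion $\overline{R}^\wedge$. Put $A\coloneqq W(S)$, and let $\theta\colon A\to\overline{R}^\wedge$ be Fontaine's map. Choose compatible $p$-power roots of $\pi$, of the $Y_i$, and of $1$ (the last primitive), giving elements $\upi,\underline{Y_i},\varepsilon\in S$. Put
\[
u\coloneqq[\upi],\qquad \mu\coloneqq[\varepsilon]-1,\qquad \xi\coloneqq\mu/\varphi^{-1}(\mu),\qquad t\coloneqq\log[\varepsilon].
\]
Both $E$ and $\xi$ generate $\ker\theta$. Let $H\subset G$ be the subgroup fixing $\upi$ and all $\underline{Y_i}$. We regard $R_0$ as a subring of $A^H$ through the $\varphi$-equivariant lift of $R_0\to\overline{R}^\wedge$ with $Y_i\mapsto[\underline{Y_i}]$.

Write $\Acris$, $\Bcris$, $\BdR^+$ for the horizontal period rings of $\overline{R}$, and $\OA$, $\OB$, $\OBdR^+$, $\OBdR$ for the rings with connection. The latter carry their tautological $R_0$-algebra structure.

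\begin{thm}[{\cite[Ch.~5, 6, 8]{Bri08}}; see also {\cite[\S 2]{DLMS24}}] \label{thm:brinon}
\leavevmode
\begin{enumerate}
\item Put $w_i\coloneqq Y_i-[\underline{Y_i}]$. Then $\OA$ is the $p$-completed divided power polynomial algebra over $\Acris$ in $w_1,\ldots,w_d$, and it embeds in $\OBdR^+=\BdR^+[\![w_1,\ldots,w_d]\!]$. The derivations $\partial_i\coloneqq\partial/\partial w_i$ commute with $G$. The $G$-invariants of $\OB=\OA[p^{-1},t^{-1}]$ are $R_0[p^{-1}]$.
\item Let $V$ be a $\Q_p$-representation of $G$, and $D=\Dcris(V)\coloneqq(V\otimes\OB)^G$. The map $D\otimes_{R_0}\OB\to V\otimes\OB$ is injective, and $V$ is called crystalline if it is bijective. Direct sums, duals and Tate twists preserve this property and are compatible with $\Dcris$.
\item If $V$ is crystalline, then $D$ is finite projective over $R_0[p^{-1}]$ and is generated by $\varphi(D)$. Moreover $D_K\coloneqq D\otimes_{K_0}K$ equals $(V\otimes\OBdR)^G$, and $D_K\otimes_R\OBdR\to V\otimes\OBdR$ is an isomorphism of filtered modules. The Hodge--Tate weights of $V$ are the negatives of the jumps of the filtration on $D_K$.
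\end{enumerate}
\end{thm}

Setting all $w_i=0$ gives maps $\ev\colon\OB\to\Bcris$ and $\ev\colon\OBdR\to\BdR$ of $R_0$-algebras. The first commutes with $\varphi$ and $H$, and the second respects filtrations. For $y\in\OB$ we have Taylor's formula
\begin{equation} \label{eq:taylor}
y=\sum_{n\in\mathbf{N}^d}\ev(\partial^ny)\,\frac{w^n}{n!},
\end{equation}
which converges $p$-adically in $\OA[p^{-1}]$ after multiplication by a power of $t$.

Next we recall the Gauss valuations (cf.~\cite[Ch.~1]{FF18}, \cite[\S 5.1]{KL15}). Each height one prime of $\overline{R}$ above $p$ gives a valuation on $S$, normalized to take the value $1/e$ on $\upi$. Let $v^\flat$ be their infimum. By normality, $a\in\upi^\beta S$ if and only if $v^\flat(a)\geq\beta/e$. Here and below, $\beta$ ranges over $\Z[p^{-1}]_{\geq0}$. For $s>0$, put
\[
v_s\Bigl(\sum_{n\gg-\infty}p^n[a_n]\Bigr)\coloneqq\inf_n\bigl(n+s\,v^\flat(a_n)\bigr),
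\]
and let $B_s$ be the completion of $A[p^{-1}]$ for $v_s$. We use the following standard properties.
\begin{enumerate}[label=(G\arabic*)]
\item \label{G1} $v_s$ is ultrametric and $G$-invariant, and on $R_0[p^{-1}]$ it is the $p$-adic valuation. We have $v_s(xy)\geq v_s(x)+v_s(y)$. Equality holds if $x$ comes from the corresponding ring for $R=\mathcal{O}_K$, since $v_s$ is an infimum of multiplicative valuations which agree on such $x$. Examples are $t$, $\mu$, $u^\beta$ and the non-zero elements of $K_0[u]$. These are therefore non-zero-divisors and generate closed ideals. We have $v_s(u)=s/e$ and $v_s(E)=\min(1,s)$.
\item \label{G2} For $s\leq s'$ we have $v_s\leq v_{s'}$ (the \textit{maximum principle}). The map $B_s\to B_{s'}$ is injective, by concavity and continuity in $s$. Also $v_s(\varphi(x))=v_{ps}(x)$. Hence $\varphi$ is bijective on $B^+\coloneqq\bigcap_{s>0}B_s$, which is the completion of $A[p^{-1}]$ for the family of all $v_s$.
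\item \label{G3} For $s\leq1$, the map $\theta$ extends to $B_s$, sends $\{v_s\geq0\}$ into $\overline{R}^\wedge$, and has kernel $EB_s$. Thus $B^+/E^n=B_s/E^n=\BdR^+/E^n$. The subring $\{v_1\geq0\}$ of $B_1$ is the $p$-completion $A_{\max}$ of $A[E/p]$, and $\varphi(A_{\max})\subset\Acris\subset A_{\max}$. The element $t/\mu$ is a unit of $A_{\max}$.
\end{enumerate}

We mostly work at one radius where $t$ has no zero. Put $v\coloneqq v_{3/2}$, and let $\BB$ be the completion of $A[p^{-1},u^{-1}]$ for $v$. Put
\[
\BB^\circ\coloneqq\{b\in\BB\mid v(b)\geq0\},\qquad B^\circ\coloneqq B^+\cap\BB^\circ.
\]
By \ref{G2} and \ref{G3}, we have $\varphi(B^\circ)\subset B^\circ$ and $\varphi^2(B^\circ)\subset\Acris\subset\BB^\circ$. Note that $0\leq v(t)=v(\mu)\leq3$.

The element $t$ is a unit of $\BB$. Indeed, up to a unit it equals $E\cdot\varphi^{-1}(\xi)\cdot\varphi^{-2}(\mu)$. The first factor is a unit because $v(E-E(0))>v(E(0))$. Each of the other two lies in $[a]+pA$ for some $[a]\in A[u^{-1}]^\times$ with $v([a])<1$. In particular, $\Bcris\subset B_1[t^{-1}]\subset\BB$.

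The next lemma is a familiar criterion of Fontaine. We include a proof in our setting.

\begin{lem} \label{lem:divide}
If $x\in B_1$ and $\theta(\varphi^n(x))=0$ for all $n\geq0$, then $x\in tB_1$.
\end{lem}

\begin{proof}
The kernel of $\theta\varphi^n$ on $B_1$ is generated by $\varphi^{-n}(\xi)$, and $\theta\varphi^n$ sends $\varphi^{-j}(\xi)$ to $p$ for $j<n$. By induction, $x$ is divisible by $\prod_{0\leq j<n}\varphi^{-j}(\xi)=\mu/\varphi^{-n}(\mu)$. So the closed ideal $\{a\in B_1\mid ax\in\mu B_1\}$ contains every $\varphi^{-n}(\mu)$. Given $\beta>0$ and $m$, we have $u^\beta\in(p^m,\varphi^{-n}(\mu))A$ for large $n$. Hence this ideal contains $u^\beta$ for all $\beta>0$. Therefore $ux=\mu z$, with $z\in u^\beta B_1$ for all $\beta<1$.

Given $m$, choose $z'=\sum p^n[z_n]\in A[p^{-1}]$ with $v_1(z-z')\geq m$. For each $\beta<1$, we can write $z'=u^\beta a+y$ with $a,y\in A[p^{-1}]$ and $v_1(y)\geq m$. Since the function $\sum p^j[a_j]\mapsto\min_{j\leq n}v^\flat(a_j)$ is ultrametric, we get $v^\flat(z_n)\geq\min(\beta/e,m-n)$. Letting $\beta\to1$, we see that each $p^n[z_n]$ is divisible by $u$ or has $v_1\geq m$. As $m$ is arbitrary and $uB_1$ is closed, $z\in uB_1$. Thus $x\in\mu B_1=tB_1$.
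\end{proof}

For a representation or a lattice $V$, put $V^\dagger\coloneqq V^\vee(-r)$. This operation preserves the property of being crystalline with weights in $[-r,0]$. We trivialize $\Z_p(-r)$ using $\varepsilon$, so that $\Dcris(V)$ and $\Dcris(V^\dagger)$ pair into $t^rR_0[p^{-1}]$.

\begin{lem} \label{lem:filtration}
Let $V$ be crystalline with weights in $[-r,0]$, and let $D=\Dcris(V)$. Use $\ev$ to identify $D\otimes_{R_0}\BB$ with $V\otimes\BB$. Then $D\subset V\otimes B^+$, and
\[
t^rV\subset B^+\mathcal{F},\qquad\text{where }\ \mathcal{F}\coloneqq D[u]\cap E^r(V\otimes B^+).
\]
\end{lem}

\begin{proof}
Let $\delta\in D$, and suppose that $t^m\delta\in V\otimes B_1$ with $m\geq1$. Every $\varphi^n(\delta)$ lies in $\mathrm{Fil}^0D_K$, so $\theta(\varphi^n(t^m\delta))=0$. Lemma~\ref{lem:divide} lets us lower $m$ by one. Hence $D\subset V\otimes B_1$. Since $\varphi^n(D)$ generates $D$, we get $D\subset V\otimes B_{p^{-n}}$ for all $n$, which is the first assertion. Applied to $V^\dagger$, it gives $t^rV\subset D\otimes_{R_0}B^+$ by duality.

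Applying $\ev$ to the filtered isomorphism of Theorem~\ref{thm:brinon} gives
\[
E^r(V\otimes\BdR^+)=\sum_{i=0}^rE^{r-i}\BdR^+\,\mathrm{Fil}^iD_K.
\]
By Hensel's lemma, the subring $K_0[u]/E^r$ of $\BdR^+/E^r$ contains $K$. So each element of $E^{r-i}\mathrm{Fil}^iD_K$ is congruent modulo $E^r(D\otimes_{R_0}\BdR^+)$ to an element of $D[u]$, and that element lies in $\mathcal{F}$. By \ref{G3} we obtain $t^rV\subset B^+\mathcal{F}+E^rB^+D$. Finally, $E^rD\subset\mathcal{F}$.
\end{proof}

\section{Almost purity and traces} \label{sec:traces}

The ring $\overline{R}^H$ is $R[\pi^{1/p^\infty},Y_1^{1/p^\infty},\ldots,Y_d^{1/p^\infty}]$, and its $p$-completion is perfectoid. For this ring, almost purity and tilting take the following form.

\begin{thm}[cf.~{\cite[Thm.~7.9]{Sch12}}, {\cite[Thm.~3.6.21, 5.5.9]{KL15}}] \label{thm:almost}
The ring $S^H$ is the $\upi$-adic completion of the perfection of $(R_0/p)[\upi]$. The union of the $S^U$, over open normal subgroups $U\subset H$, is $\upi$-adically dense in $S$. For two such subgroups $U'\subset U$, the extension $S^U[\upi^{-1}]\to S^{U'}[\upi^{-1}]$ is finite \'etale and Galois with group $U/U'$.
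\end{thm}

A \textit{tower} is a sequence $U_0\supset U_1\supset\cdots$ of open normal subgroups of $H$. Given a tower, put $A'\coloneqq\bigcup_nA^{U_n}$. Let $B'$ be the closure of $A'[p^{-1}]$ in $B^+$, and let $\BB'$ be the closure of $A'[p^{-1},u^{-1}]$ in $\BB$. The ring $B'$ is stable under $H$ and $\varphi^{\pm1}$. By density, any finite subset of $B^+$ (resp.\ $\BB$) lies in $B'$ (resp.\ $\BB'$) for some tower. Deleting initial terms of the tower, or putting $H$ in front, does not change these rings. We write $B_H$ for the closure of $A^H[p^{-1}]$ in $B^+$.

An additive map $\lambda$ is a \textit{contraction} if $v_s(\lambda(b))\geq v_s(b)$ for all $b$ and all $s>0$. Suppose that $\lambda\colon A'\to A$ is additive and satisfies $\lambda(u^\beta A')\subset u^\beta A$ for all $\beta$. Applying $\lambda$ to Teichm\"uller expansions shows that it extends to a contraction $B'\to B^+$. This holds in particular for $A^H$-linear maps.

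The ring $P\coloneqq\bigcup_n\varphi^{-n}(R_0[u])$ is free over $R_0$ on the \textit{monomials}
\[
\fm=[\underline{Y_1}]^{\alpha_1}\cdots[\underline{Y_d}]^{\alpha_d}u^\beta,\qquad\alpha_i\in\Z[p^{-1}]\cap[0,1).
\]
Put $\deg\fm\coloneqq\beta$. By Theorem~\ref{thm:almost}, $A^H$ is the $(p,u)$-completion of $P$. So for any set $\Sigma$ of monomials, the projection of $P$ onto the span of $\Sigma$ extends to a contraction $\pr_\Sigma$ of $B_H$. Since $P[p^{-1}]$ is dense in $B_H$, every element of $B_H$ is a convergent sum $\sum_\fm a_\fm\fm$ with unique $a_\fm\in R_0[p^{-1}]$.

\begin{lem} \label{lem:trace}
Fix a tower, and write $U=U_0$.
\begin{enumerate}
\item There is an $A^U$-linear map $\rho\colon A'\to A^U$ with $\rho(1)=u$.
\item For each $n$ there are finitely many $a_j,a_j'\in A^U$ such that
\[
\sum_ja_j\Tr_{H/U}(a_j'b)\equiv ub\pmod{p^nA^U}\qquad\text{for all }b\in A^U.
\]
\end{enumerate}
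\end{lem}

\begin{proof}
(1) The image of the trace $S^{U_{n+1}}\to S^{U_n}$ is an ideal which contains a power of $\upi$ and is stable under $p$-th roots. So it contains $\upi^\beta$ for all $\beta>0$. It follows that $u^\beta\in\Tr(A^{U_{n+1}})+pu^{\beta/p}A^{U_n}$, and by iteration that $u^\beta\in\Tr(A^{U_{n+1}})$. Choose $y_n\in A^{U_{n+1}}$ with trace $u^{p^{-n}-p^{-n-1}}$. Define $\rho_n\colon A^{U_n}\to A^U$ by $\rho_0=\mathrm{id}$ and $\rho_{n+1}(b)=\rho_n(\Tr_{U_n/U_{n+1}}(y_nb))$. The maps $u^{p^{-n}}\rho_n$ extend one another, and we let $\rho$ be their union.

(2) Let $C$ be the image of $S^U\otimes_{\mathbf{F}_p}S^U\to\prod_{\gamma\in H/U}S^U$, $a\otimes a'\mapsto(a\gamma(a'))_\gamma$. By the Galois property, $C$ contains $(\upi^{p^m},0,\ldots,0)$ for large $m$, the non-zero entry being at $\gamma=1$. Since $C$ is perfect, it contains $(\upi,0,\ldots,0)$. The corresponding map $A^U\otimes_{\Z_p}A^U\to W(C)$ is surjective modulo $p$, hence modulo $p^n$. Let $\sum a_j\otimes a_j'$ map to $(u,0,\ldots,0)$ modulo $p^n$. Multiply the $\gamma$-th entry by $\gamma(b)$ and sum over $\gamma$.
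\end{proof}

\begin{lem} \label{lem:descent}
Let $D$ be a finite projective $R_0[p^{-1}]$-module, and let $M\subset D$ be an $R_0$-submodule. Then $D\cap\BB^\circ M\subset p^{-2}M$ inside $D\otimes_{R_0}\BB$.
\end{lem}

\begin{proof}
Let $\delta=\sum b_im_i\in D$ with $b_i\in\BB^\circ$ and $m_i\in M$. Choose a tower with $U_0=H$ such that all $b_i$ lie in $\BB'$, and take $\rho$ as in Lemma~\ref{lem:trace}. For $b\in A'[p^{-1},u^{-1}]$, let $\ell(b)$ be the coefficient of the monomial $u$ in $\rho(b)\in A^H[p^{-1},u^{-1}]$. Then $\ell(1)=1$ and $v(\ell(b))\geq v(b)-v(u)\geq v(b)-2$. So $\ell$ extends to an $R_0$-linear map $\BB'\to R_0[p^{-1}]$ with the same bound. As $D$ is projective, the given relation holds in $D\otimes_{R_0}\BB'$. Applying $1\otimes\ell$ gives $\delta=\sum\ell(b_i)m_i\in p^{-2}M$.
\end{proof}

\section{Uniform bounds for crystalline lattices} \label{sec:bounds}

Let $\mathcal{L}_r$ be the category of $G$-stable $\Z_p$-lattices in crystalline representations with weights in $[-r,0]$. Fix $\Lambda\in\mathcal{L}_r$, and put $V=\Lambda[p^{-1}]$ and $D=\Dcris(V)$. We embed $D$ in $V\otimes B^+$ by $\ev$, so that its elements are fixed by $H$. Extend $v_s$ to $V\otimes B^+$ by taking the minimum over the coordinates in a basis of $\Lambda$. This extension is $G$-invariant. Put
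\[
D^\circ\coloneqq\{\delta\in D\mid v(\delta)\geq0\}.
\]
This is an $R_0$-module with $D^\circ[p^{-1}]=D$.

Fix $x\in t^r\Lambda$, so that $\varphi(x)=p^rx$ and $v(x)\geq0$. By Lemma~\ref{lem:filtration}, we can choose a tower with
\begin{equation} \label{eq:x}
x\in B'\mathcal{F}\subset D\otimes_{R_0}B'.
\end{equation}
Put $B'^\circ\coloneqq B'\cap B^\circ$. For an $R_0$-linear map $\lambda\colon B'\to B^+$, we abbreviate $(1\otimes\lambda)(x)\in D\otimes_{R_0}B^+\subset V\otimes B^+$ to $\lambda(x)$. Thus $\lambda$ acts on the coefficients with respect to $D$, whereas $v_s$ is computed with respect to $\Lambda$.

\begin{lem} \label{lem:decompose}
There are finitely many $a_j\in A'$ and $A^H$-linear contractions $\sigma_j\colon B'\to B_H$ such that
\[
v(\sigma_j(x))\geq0\qquad\text{and}\qquad u^2x-\sum_ja_j\sigma_j(x)\in B'^\circ D^\circ.
\]
\end{lem}

\begin{proof}
Write $x=\sum b_i\delta_i$ with $b_i\in B'$ and $\delta_i\in D^\circ$. After deleting initial terms of the tower, we can find $n$ and $b_i'\in p^{-n}A^{U_0}$ with $b_i-b_i'\in B'^\circ$. Take $\rho$, $a_j$, $a_j'$ from Lemma~\ref{lem:trace}, and let $\sigma_j$ be the contraction extending $b\mapsto\Tr_{H/U_0}(a_j'\rho(b))$. Modulo $B'^\circ$ we have
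\[
\sigma_j(b_i)\equiv u\Tr_{H/U_0}(a_j'b_i')\equiv u\sum_\gamma\gamma(a_j'b_i),
\]
where $\gamma$ runs over representatives of $H/U_0$. The first congruence gives $\sum_ja_j\sigma_j(b_i)\equiv u^2b_i$, which proves the second assertion. Since $H$ fixes the $\delta_i$, we also get $\sigma_j(x)\equiv u\sum_\gamma\gamma(a_j'x)$ modulo $B'^\circ D^\circ$. Hence $v(\sigma_j(x))\geq0$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem} \label{lem:key}
Let $N,q\geq0$ be integers, and let $\lambda\colon B'\to B^+$ be an $R_0[u^{p^N}]$-linear contraction with image in $u^qB^+$. Then
\[
v(\lambda(x))\geq q/e-r(N+2)-3.
\]
\end{lem}

\begin{proof}
For $m\geq N$, put $\lambda_m\coloneqq\varphi^{-m}\lambda\varphi^m$. This is a contraction, and it is linear over $\varphi^{N-m}(R_0[u])$. Since $\varphi(x)=p^rx$, we have
\begin{equation} \label{eq:frobenius}
\lambda(x)=p^{-rm}\varphi^m(\lambda_m(x)).
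\end{equation}

\textit{Growth.} In Lemma~\ref{lem:decompose}, approximate the coefficients of the $\sigma_j(x)$ by elements of $P[p^{-1}]$. This gives a finite sum $u^2x=\sum b_ly_l$ with $b_l\in B'^\circ$, $y_l\in D\otimes_{R_0}P$ and $v(y_l)\geq0$. Fix $m\geq N+2$ so large that all $y_l$ lie in $D\otimes_{R_0}\varphi^{N-m}(R_0[u])$. Then $u^2\lambda_m(x)=\sum\lambda_m(b_l)y_l$, so $v(\lambda_m(x))\geq-v(u^2)\geq-3$. With $s\coloneqq\frac32p^{-m}$, equation \eqref{eq:frobenius} yields
\begin{equation} \label{eq:growth}
v_s(\lambda(x))\geq-rm-3.
\end{equation}

\textit{Zeros.} For $j\geq N$, the map $\lambda_j$ is $R_0[u]$-linear. So \eqref{eq:x} gives $\lambda_j(x)\in B^+\mathcal{F}\subset E^r(V\otimes B^+)$. By \eqref{eq:frobenius}, $\lambda(x)$ is divisible by $\varphi^j(E)^r$ in $V\otimes B^+$. It is also divisible by $u^q$. These polynomials are pairwise coprime in $K_0[u]$, so
\[
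\lambda(x)=Qz,\qquad Q\coloneqq u^q\prod_{j=N}^{m-1}\varphi^j(E)^r,\qquad z\in V\otimes B^+.
\]

\textit{Maximum principle.} By \ref{G1} and \ref{G2},
\[
v(Q)=\frac{3q}{2e}+r(m-N),\qquad v_s(Q)\leq\frac{sq}{e}+rs\sum_{j=N}^{m-1}p^j\leq\frac{q}{2e}+2r.
\]
Since $v(z)\geq v_s(z)$, we have $v(\lambda(x))\geq v(Q)-v_s(Q)+v_s(\lambda(x))$. Now insert \eqref{eq:growth}. The terms $rm$ cancel, leaving the stated bound.
\end{proof}

\begin{prop} \label{prop:span}
There is a constant $c_1$ such that $p^{c_1}u^2t^r\Lambda\subset B^\circ D^\circ$ for all $\Lambda\in\mathcal{L}_r$.
\end{prop}

\begin{proof}
Choose a constant $c_0$ with $c_0\geq r(N+2)+3-\lfloor p^{N-1}\rfloor/e$ for all $N\geq0$, and put $c_1\coloneqq c_0+1$. By Lemma~\ref{lem:decompose}, it suffices to show that $p^{c_1}\sigma(x)\in B^\circ D^\circ$ for each $\sigma=\sigma_j$. Expand $\sigma(x)=\sum_\fm\fm\delta_\fm$ with $\delta_\fm\in D$.

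For a monomial $\fm$, let $N\geq0$ be minimal with $\deg\fm<p^N$, and put
\[
\Sigma(\fm)\coloneqq\{\fm u^{ip^N}\mid i=0,1,2,\ldots\}.
\]
This set and its complement are stable under multiplication by $u^{p^N}$. So Lemma~\ref{lem:key} applies to $\pr_{\Sigma(\fm)}\circ\,\sigma$ with $q=\lfloor p^{N-1}\rfloor$. It shows that the part of the expansion indexed by $\Sigma(\fm)$ has $v\geq-c_0$. Sorting the positive multiples of $p^N$ by their lowest non-zero digit in base $p$ gives
\[
\Sigma(\fm)\setminus\{\fm\}=\coprod_{n\geq N}\ \coprod_{i=1}^{p-1}\Sigma(\fm u^{ip^n}).
\]
Subtracting the corresponding parts of the expansion, we get $v(\fm\delta_\fm)\geq-c_0$.

We have $v(\fm\delta_\fm)=v(\fm)+v(\delta_\fm)$. Moving a power of $p$ from one factor to the other shows that $p^{c_1}\fm\delta_\fm\in B^\circ D^\circ$. Finally, write $x=\sum b_i\delta_i$ with $\delta_i\in D^\circ$. The expansions of the finitely many $\sigma(b_i)$ converge, so $\sigma(x)$ differs from a finite sum of terms $\fm\delta_\fm$ by an element of $B^\circ D^\circ$.
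\end{proof}

For any finite free $\Z_p$-representation $T$ of $G$, put $D(T)\coloneqq(T\otimes\OA)^G$. We now pass from $D^\circ$ to $D(\Lambda)$, and from here on we write $\ev$ explicitly. For $d=0$, the next lemma is just the inclusion $\varphi^2(B^\circ)\subset\Acris$.

\begin{lem} \label{lem:connection}
There is a constant $N$ such that $\varphi^N(D^\circ)\subset D(\Lambda)$ for all $\Lambda\in\mathcal{L}_r$.
\end{lem}

\begin{proof}
Let $\delta\in D^\circ$. We first bound $\partial_i\delta$. Choose $g\in G$ which multiplies $\underline{Y_i}$ by $\varepsilon$ and fixes the other $\underline{Y_j}$, and put $\eta\coloneqq\mu[\underline{Y_i}]$. Applying $g\circ\ev\circ g^{-1}$ to \eqref{eq:taylor} gives
\[
g(\ev\delta)=\sum_{n\geq0}\ev(\partial_i^n\delta)\,\frac{\eta^n}{n!}.
\]
Let $\delta^\dagger$ lie in the module $D^\circ$ attached to $\Lambda^\dagger$, and write $\langle\partial_i^n\delta,\delta^\dagger\rangle=t^ra_n$ with $a_n\in R_0[p^{-1}]$. Then
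\[
\langle(g-1)\ev\delta,\ \ev\delta^\dagger\rangle=t^r\eta z,\qquad z\coloneqq\sum_{n\geq1}a_n\frac{\eta^{n-1}}{n!},
\]
where the last series converges in $B_1$ by \ref{G1}. The left side has $v\geq0$, so $v_1(\varphi(z))\geq v(z)\geq-3(r+1)$. Since $\theta(\varphi(z))=\varphi(a_1)$, \ref{G3} gives $a_1\in p^{-3(r+1)}R_0$. Thus
\[
v(\langle\ev\partial_i\delta,\ \ev\delta^\dagger\rangle)\geq-3(r+1)
\]
for all $\delta^\dagger$. Proposition~\ref{prop:span} for $\Lambda^\dagger$ now gives $p^{c_2}\partial_i\delta\in D^\circ$, where $c_2\coloneqq c_1+6(r+1)$.

Take $N\coloneqq c_2+1$. For every multi-index $n$, we obtain $\varphi^N(\ev\partial^n\delta)\in p^{-c_2|n|}\Lambda\otimes\Acris$. On the other hand,
\[
\varphi^N(w_i)=\sum_{j=1}^{p^N}j!\binom{p^N}{j}[\underline{Y_i}]^{p^N-j}\,\frac{w_i^j}{j!}
\]
is $p^N$ times an element of the divided power ideal. Hence $\varphi^N(w^n/n!)\in p^{N|n|}\OA$. So $\varphi^N$ takes the Taylor series \eqref{eq:taylor} of $\delta$ to a series that converges in $\Lambda\otimes\OA$. Its sum is $\varphi^N(\delta)$, as one checks after multiplying by a power of $t$.
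\end{proof}

\begin{thm} \label{thm:uniform}
There is a constant $c$ with the following properties.
\begin{enumerate}
\item For all $\Lambda\in\mathcal{L}_r$, we have $p^c\Lambda\subset\BB^\circ\ev(D(\Lambda))$.
\item For every surjection $\Lambda'\to\Lambda$ in $\mathcal{L}_r$, the cokernel of $D(\Lambda')\to D(\Lambda)$ is killed by $p^c$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply $\varphi^N$ to Proposition~\ref{prop:span}. By Lemma~\ref{lem:connection}, we get
\[
p^{c_1+rN}u^{2p^N}t^r\Lambda\subset\BB^\circ\ev(D(\Lambda)).
\]
As $u$ and $t$ are units of $\BB$, statement (1) holds for some constant $c_3$.

Let $M$ be the image of $D(\Lambda')$ in $D(\Lambda)$. Statement (1) for $\Lambda'$ gives $p^{c_3}\Lambda\subset\BB^\circ\ev(M)$. Since $\ev(D(\Lambda))\subset\Lambda\otimes\BB^\circ$, we get $p^{c_3}D(\Lambda)\subset D\cap\BB^\circ M$ inside $D\otimes_{R_0}\BB\cong V\otimes\BB$. By Lemma~\ref{lem:descent}, we can take $c\coloneqq c_3+2$.
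\end{proof}

\section{Proof of main theorem} \label{sec:proof}

Let $T$ satisfy the hypothesis of Theorem~\ref{thm:intro}, and replace it by $T(-r)$. For each $n$ we then have $T/p^n\cong\Lambda_1/\Lambda_2$ with $\Lambda_1,\Lambda_2\in\mathcal{L}_r$, and hence $T^\dagger/p^n\cong\Lambda_2^\dagger/\Lambda_1^\dagger$. So what we prove for $T$ also holds for $T^\dagger$. We must show that $V\coloneqq T[p^{-1}]$ is crystalline with weights in $[-r,0]$. Let $c$ be as in Theorem~\ref{thm:uniform}.

\begin{lem} \label{lem:lift}
Let $n\geq c$, let $f\colon\Lambda\to T/p^n$ be a $G$-equivariant homomorphism with $\Lambda\in\mathcal{L}_r$, and let $\delta\in D(\Lambda)$. Then $f(\delta)\in T\otimes\OA/p^n$ is congruent modulo $p^{n-c}$ to an element of $D(T)$.
\end{lem}

\begin{proof}
Choose a surjection $\Lambda_1\to T/p^{n+1+c}$ with $\Lambda_1\in\mathcal{L}_r$, and put $\Lambda_2\coloneqq\Lambda\times_{T/p^n}\Lambda_1$. This lattice has finite index in $\Lambda\oplus\Lambda_1$, so it lies in $\mathcal{L}_r$. It surjects onto $\Lambda$, and it has a map $f_2\colon\Lambda_2\to T/p^{n+1+c}$ lifting $f$. By Theorem~\ref{thm:uniform}(2), $p^c\delta$ lifts to some $\delta'\in D(\Lambda_2)$. Then $f_2(\delta')\equiv p^cf(\delta)$ modulo $p^n$.

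Let $\Lambda'\in\mathcal{L}_r$ be the kernel of $\Lambda_2\to T/p^c$. Since $f_2(\delta')\equiv0$ modulo $p^c$ and $\OA$ is flat over $\Z_p$, we have $\delta'\in D(\Lambda')$. The map $f'\coloneqq p^{-c}f_2\colon\Lambda'\to T/p^{n+1}$ satisfies
\[
f'(\delta')\equiv f(\delta)\pmod{p^{n-c}}.
\]
Repeating this step produces a compatible system of $G$-invariant elements of $T\otimes\OA/p^{m-c}$ for $m\geq n$. Its limit is the required element of $D(T)$.
\end{proof}

Take a surjection $\Lambda\to T/p^{2c+1}$ with $\Lambda\in\mathcal{L}_r$. Theorem~\ref{thm:uniform}(1) and Lemma~\ref{lem:lift} give
\[
p^cT\subset\BB^\circ\ev(D(T))+p^{c+1}T\otimes\BB^\circ.
\]
A square matrix over $\BB^\circ$ congruent to the identity modulo $p$ is invertible. Hence $\ev(D(T))$ spans $V\otimes\BB$. Likewise, $\ev(D(T^\dagger))$ spans $V^\dagger\otimes\BB$.

Let $h$ be the rank of $T$, and compute determinants in dual bases of $T$ and $T^\dagger$. Let $I\subset R_0[p^{-1}]$ be the ideal generated by the elements
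\[
t^{-rh}\det\bigl(\langle\delta_i,\delta_j^\dagger\rangle\bigr)_{i,j}=t^{-rh}\det(\delta_1,\ldots,\delta_h)\det(\delta_1^\dagger,\ldots,\delta_h^\dagger),
\]
where $\delta_i\in D(T)$ and $\delta_j^\dagger\in D(T^\dagger)$. By the previous paragraph, $I$ generates the unit ideal of $\BB$. So $1\in I$, by Lemma~\ref{lem:descent} with $M=I$. The displayed formula then shows that the $\det(\delta_1,\ldots,\delta_h)$ generate the unit ideal of $\OB$. By Cramer's rule, $D(T)$ spans $V\otimes\OB$. Thus $V$ is crystalline, by Theorem~\ref{thm:brinon}(2).

It remains to check the weights. We now know that $\Dcris(V)\otimes_{R_0}\BB\cong V\otimes\BB$, and that this module is spanned by $D(T)$. Lemma~\ref{lem:descent} gives
\[
\Dcris(V)=D(T)[p^{-1}]\subset V\otimes\OBdR^+,
\]
so the weights of $V$ are at most $0$. The same holds for $V^\dagger$, so the weights of $V$ are at least $-r$.

Undoing the twist and the localization made in Section~\ref{sec:periods}, we have proved the following.

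\begin{thm} \label{thm:main}
Let $\mathfrak{X}$ be a smooth connected $p$-adic formal scheme over $\mathcal{O}_K$ with generic fiber $X$, let $r\geq1$, and let $T$ be a finite free $\Z_p$-representation of $G_X$. Assume that for every $n\geq1$, the $G_X$-module $T/p^nT$ is the quotient of two stable lattices in some crystalline local system on $X$ with Hodge--Tate weights in $[0,r]$. Then $T[p^{-1}]$ is crystalline, and its Hodge--Tate weights lie in $[0,r]$.
\end{thm}

\end{document}
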